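\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\musc}{\mu_{\mathrm{sc}}}
\newcommand{\even}{[k\text{ even}]}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}

\title[Jack measure and martingales]
{Gaussian fluctuations under Jack measure and martingales of free cumulants}
\author{Claude}
\date{Autonomous unpublished manuscript}

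\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dołęga and Féray on the limit shape
and the Gaussian fluctuations of a random Young diagram under Jack measure.
The diagram is grown one box at a time. A residue computation shows that the
free cumulants of its transition measure are then martingales, up to an
explicit drift, and that their increments are asymptotically Chebyshev
polynomials in the position of the new box. The martingale central limit
theorem finishes the proof. The argument starts from the hook product that
defines the measure, and uses no symmetric functions or representation theory.

One more covariance computation gives the joint central limit theorem for Jack
characters, with speed of convergence $O(n^{-1/4})$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Jack measure}
Fix $\alpha>0$. \emph{Jack measure} gives to a Young diagram $\lambda$ with $n$
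boxes the weight
\[
\PP_n(\lambda)=\frac{\alpha^n n!}{j_\lambda},\qquad
j_\lambda=\prod_{\Box\in\lambda}
\big(\alpha a(\Box)+\ell(\Box)+1\big)\big(\alpha a(\Box)+\ell(\Box)+\alpha\big),
\]
where $a(\Box)$ and $\ell(\Box)$ are the arm and leg lengths. It is a discrete
counterpart of the Gaussian $\beta$-ensemble with $\beta=2/\alpha$.

\subsubsection{The case $\alpha=1$}
Here $\PP_n$ is Plancherel measure. Its limit shape was found by Logan and Shepp
\cite{LS} and by Vershik and Kerov \cite{VK}. The fluctuations were described by
Kerov \cite{Ker93}, whose proof was reconstructed by Ivanov and Olshanski
\cite{IO}. That proof first treats the characters of the symmetric group, by
studying their products, and then passes from characters to shapes.

\subsubsection{The general case}
Dołęga and Féray \cite{DF} extended both results to every $\alpha$. They prove
that the structure constants of Jack characters are polynomials in
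\[\gamma=\alpha^{-1/2}-\alpha^{1/2},\]
with three bounds on the degree. They compute some of these constants by
interpolation from $\alpha=1$ and $\alpha=2$, apply a multivariate form of
Stein's method, and return to shapes with the help of \cite{IO}.

Later proofs cover wider classes of measures, and each rests on a substantial
algebraic input. Dołęga and Śniady \cite{DS} control cumulants of all orders
through an approximate factorization property of Jack characters. Moll
\cite{Moll} and Cuenca, Dołęga and Moll \cite{CDM} use the commuting operators
of Nazarov and Sklyanin \cite{NS} to expand joint moments over lattice paths.
These expansions concern diagrams of random size, and fixing the size is a
further step.

\subsection{Main result}
Put $\eps_1=\alpha^{1/2}$ and $\eps_2=-\alpha^{-1/2}$, so that $\eps_1\eps_2=-1$
and $\eps_1+\eps_2=-\gamma$. The box in row $i$ and column $j$ is the square
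$[j-1,j]\times[i-1,i]$, and the \emph{content} of a point $(u,v)$ is
$\eps_1u+\eps_2v$. The map
$(u,v)\mapsto(\eps_1u+\eps_2v,\ \eps_1u-\eps_2v)$ sends the border of $\lambda$,
extended along the two axes, to the graph of a function $\omega_\lambda$ with
slopes $\pm1$. Its local minima $x_i$ are the contents of the \emph{inner
corners} of $\lambda$, where a box can be added. Its local maxima $y_j$ are the
contents of the \emph{outer corners}, where a box can be removed. The
\emph{transition measure} $\mu_\lambda$ is defined by
\[
\int\frac{\mu_\lambda(dx)}{z-x}=\frac1{H_\lambda(z)},\qquad
H_\lambda(z)=\frac{\prod_i(z-x_i)}{\prod_j(z-y_j)}.
\]

Let $\lambda(n)$ have law $\PP_n$. Set
$\omega_n(x)=n^{-1/2}\omega_{\lambda(n)}(\sqrt n\,x)$, and let $\mu_n$ be the
image of $\mu_{\lambda(n)}$ under $x\mapsto x/\sqrt n$. The limiting objects are
the semicircle law $\musc(dx)=\frac1{2\pi}\sqrt{4-x^2}\,dx$ on $[-2,2]$ and the
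curve
\[
\Omega(x)=\tfrac2\pi\big(x\arcsin\tfrac x2+\sqrt{4-x^2}\big)\quad(|x|\le2),
\qquad \Omega(x)=|x|\quad(|x|\ge2).
\]
The Chebyshev polynomials $t_k$ and $u_k$ are defined by
$t_k(2\cos\theta)=2\cos k\theta$ and
$u_{k-1}(2\cos\theta)=\sin k\theta/\sin\theta$. One has $t_k'=ku_{k-1}$, and the
$u_k$ are orthonormal for $\musc$. Throughout, $\Xi_2,\Xi_3,\dots$ are
independent standard Gaussian variables, and $\even$ is $1$ for even $k$ and $0$
otherwise.

Our purpose is a direct proof of the next two statements. They form the main
result of \cite{DF} (Theorems 1.1 and 8.1 there, with $k$ shifted).

\begin{theorem}\label{thm:LLN}
As $n\to\infty$, $\sup_{x\in\RR}|\omega_n(x)-\Omega(x)|\to0$ in probability.
\end{theorem}

\begin{theorem}\label{thm:CLT}
As $n\to\infty$, jointly and in the sense of finite-dimensional distributions,
\begin{align*}
\Big(\sqrt n\int u_{k-1}(x)\,\frac{\omega_n(x)-\Omega(x)}2\,dx\Big)_{k\ge2}
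&\longrightarrow\Big(\frac{\Xi_k}{\sqrt k}-\frac\gamma k\,\even\Big)_{k\ge2},\\
\Big(\sqrt n\int t_{k+1}\,d(\mu_n-\musc)\Big)_{k\ge2}
&\longrightarrow\Big(\sqrt k\,\Xi_k-\gamma\,\even\Big)_{k\ge2}.
\end{align*}
\end{theorem}

\subsection{Fluctuations of Jack characters}
Write $J_\lambda=\sum_\rho\theta_\rho(\lambda)p_\rho$ for the power-sum expansion
of the Jack symmetric function. For $|\lambda|=n\ge k\ge2$, put
\[
\Ch_k(\lambda)=k\,\alpha^{-(k-1)/2}\,\theta_{(k,1^{n-k})}(\lambda),
\qquad W_k=\frac{\Ch_k(\lambda(n))}{\sqrt k\,n^{k/2}}.
\]
We also recover Theorems 1.2 and 1.3 of \cite{DF}, in the normalization and in
the stronger form that are established in Section 7 of that paper.

\begin{theorem}\label{thm:char}
For every $d\ge2$, uniformly over convex sets $A\subset\RR^{d-1}$,
\[
\PP\big((W_2,\dots,W_d)\in A\big)=\PP\big((\Xi_2,\dots,\Xi_d)\in A\big)+O(n^{-1/4}).
\]
\end{theorem}

The polynomiality of structure constants, which is the main tool of \cite{DF},
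is neither used nor reproved here.

\subsection{Ingredients of the proof}
Jack measure is the law at time $n$ of Kerov's growth process \cite{Ker00}, in
which the content $x$ of the next corner to be filled has law $\mu_\lambda$. We
follow the free cumulants $R_{k+1}$ of $\mu_\lambda$, for $k\ge2$, along this
process. Lemma~\ref{lem:key} shows that the leading term of the increment of
$R_{k+1}$ is $\Phi_k'(x)$, where $\Phi_k$ is the polynomial part of $H_\lambda^k$,
and that this term has mean zero \emph{for every diagram $\lambda$}. This gives
the law of large numbers. It follows that $\Phi_k'$ is close to $ku_{k-1}$ after
scaling, and the orthogonality of the $u_k$ makes the limits $\Xi_k$
independent. The next term of the increment produces the shift by $\gamma$.

Theorems~\ref{thm:LLN} and~\ref{thm:CLT} use nothing else beyond textbook
probability, chiefly Burkholder's inequality and the martingale central limit
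theorem. In particular the case $\alpha=1$ is not an input, and no estimate on
the longest row is needed. Theorem~\ref{thm:char} also uses three classical
formulas for Jack functions, which are stated in Section~\ref{sec:char}.

Several ideas come from earlier work.
\begin{itemize}
\item The closest precedent is Fulman's paper \cite{Ful}. He showed that Jack
characters are martingales for the growth process, and used this to prove the
central limit theorem for $W_2$, whose increments are contents. He left open
whether the method reaches longer cycles and joint limits. We get there by
working with free cumulants, whose increments are explicit, and by coming to
characters only at the end.
\item Kerov \cite{Ker99} explained the limit shape by a deterministic version of
the growth process. Free cumulants of Young diagrams were introduced by Biane
\cite{Bia}, as first approximations of characters.
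\item Lassalle \cite{Las} computed the effect of an added box on moments and
free cumulants, and \cite{DF} builds on this. The identities \eqref{eq:two}
below are counterparts, for free cumulants, of his two linear relations for
Jack characters.
\item Proposition~\ref{prop:growth} is due to Kerov \cite{Ker00}.
Lemma~\ref{lem:moments} follows an argument of Olshanski \cite[Section 6]{Ols},
with another grading, and its first assertion also appears in \cite{DF}. We
include both proofs.
\item Splitting a Markov evolution into a drift and a martingale is a familiar
route to Gaussian fluctuations for systems of $N$ particles; see Huang
\cite{Hua} and Gorin and Huang \cite{GH}.
\end{itemize}

\subsection{Outline of the paper}
Section~\ref{sec:box} describes the effect of adding one box.
Section~\ref{sec:mart} gives the asymptotics of free cumulants.
Theorems~\ref{thm:LLN}, \ref{thm:CLT} and~\ref{thm:char} are deduced in
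Sections~\ref{sec:LLN}, \ref{sec:CLT} and~\ref{sec:char}.

\section{Growth process and polynomial functions}\label{sec:box}

\subsection{Kerov's growth process}
Let $\lambda+x$ be the diagram obtained by adding a box at the inner corner of
content $x$. The four vertices of this box have contents $x$, $x+\eps_1$,
$x+\eps_2$ and $x-\gamma$, and no other corner is affected. Hence
\begin{equation}\label{eq:box}
\frac{H_{\lambda+x}(z)}{H_\lambda(z)}
=\frac{(z-x-\eps_1)(z-x-\eps_2)}{(z-x)(z-x+\gamma)}
=1-\frac1{(z-x)(z-x+\gamma)}.
\end{equation}
Since $H_\emptyset(z)=z$, induction gives
$H_\lambda(z)=z-|\lambda|z^{-1}+O(z^{-2})$ at infinity. Thus $\mu_\lambda$ has
mass $1$, mean $0$ and second moment $|\lambda|$.

\begin{proposition}[Kerov]\label{prop:growth}
Each $\mu_\lambda$ is a probability measure. The Markov chain that starts at
$\emptyset$ and moves from $\lambda$ to $\lambda+x$ with probability
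$\mu_\lambda(\{x\})$ has law $\PP_n$ at time $n$.
\end{proposition}

\begin{proof}
Let $|\lambda|=n$ and $\Lambda=\lambda+x$, with the new box in row $r$ and column
$c$. Put $y=x-\gamma$ and $K(z)=H_\lambda(z)/(z-x)$. Then
\[
K(z)=\prod_{i<r}\frac{z-\eps_1\lambda_i-\eps_2(i-1)}{z-\eps_1\lambda_i-\eps_2i}\
\prod_{j<c}\frac{z-\eps_1(j-1)-\eps_2\lambda'_j}{z-\eps_1j-\eps_2\lambda'_j},
\]
because the first product telescopes along the vertical segments of the border
and the second along the horizontal ones. Attach the $i$th factor to the box in
row $i$ and column $c$, and the $j$th factor to the box in row $r$ and column $j$.
With $h=\alpha a(\Box)+\ell(\Box)$ computed in $\lambda$, these factors take the
following values.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
 & z=x & z=y\\ \hline
\text{box in column }c & (h+\alpha+1)/(h+\alpha) & (h+2)/(h+1)\\
\text{box in row }r & (h+\alpha+1)/(h+1) & (h+2\alpha)/(h+\alpha)
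\end{array}
\]
In particular $\mu_\lambda(\{x\})=1/K(x)>0$. From $\lambda$ to $\Lambda$, the
number $h$ grows by $1$ in column $c$ and by $\alpha$ in row $r$, and the new box
contributes a factor $\alpha$ to $j_\Lambda$. So
$j_\Lambda/j_\lambda=\alpha K(x)K(y)$, that is,
\[
\PP_n(\lambda)\,\mu_\lambda(\{x\})=\PP_{n+1}(\Lambda)\,\frac{K(y)}{n+1}.
\]
By \eqref{eq:box}, the residue of $H_\Lambda$ at its pole $y$ is $-K(y)$. The
residues of $H_\Lambda$ add up to its coefficient of $z^{-1}$ at infinity, which
is $-(n+1)$. Summing over $\lambda$ for fixed $\Lambda$ therefore gives
$\PP_{n+1}(\Lambda)$, and the claim follows by induction.
\end{proof}

From now on $(\lambda(n))_{n\ge0}$ is this chain, $(\F_n)$ is its filtration, and
$X_n$ is defined by $\lambda(n)=\lambda(n-1)+X_n$.

\subsection{Free cumulants and Faber polynomials}
Let $\mu$ be a centered probability measure with compact support, with moments
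$M_j$. Put $G(z)=\int\mu(dx)/(z-x)$ and $H=1/G$. A \emph{polynomial function} is a
polynomial in $M_2,M_3,\dots$, and sometimes in a further variable $x$. We use
the grading $\deg M_j=j$, $\deg x=1$; a polynomial of negative degree is zero.
Integrating $x$ against $\mu$ replaces $x^j$ by $M_j$, so it respects the grading.
We write $F(\lambda)$ for the value of $F$ at $\mu_\lambda$.

Let $\Res$ denote the coefficient of $z^{-1}$ in an expansion at infinity. It
vanishes on derivatives, so we may integrate by parts. For $k\ge1$ define
\[
R_{k+1}=-\frac1k\Res H(z)^k,\qquad \Phi_k(x)=\Res\frac{H(z)^k}{z-x}.
\]
These are homogeneous polynomial functions of degrees $k+1$ and $k$. The
\emph{Faber polynomial} $\Phi_k$ is the polynomial part of $H^k$. The $R_j$ are the
\emph{free cumulants} of $\mu$, although only the formula above will be used.
From $H=z(1+M_2z^{-2}+M_3z^{-3}+\cdots)^{-1}$ we see that $R_2=M_2$, and that
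$R_j-M_j$ is a polynomial in lower moments. Hence every polynomial in the $M_j$
is a polynomial of the same degree in the $R_j$.

For $\musc$, the function $H$ is the solution $w\sim z$ of $w+w^{-1}=z$. Since
$w^k=t_k(z)-w^{-k}$, we have
\begin{equation}\label{eq:sc}
\Phi_k=t_k,\qquad R_2=1,\qquad R_3=R_4=\dots=0\qquad\text{for }\mu=\musc.
\end{equation}

\begin{lemma}\label{lem:key}
For $k\ge1$, with the right-hand side evaluated at $\mu_\lambda$,
\begin{equation}\label{eq:incr}
R_{k+1}(\lambda+x)-R_{k+1}(\lambda)
=\Phi_k'(x)-\frac\gamma2\,\Phi_k''(x)+(\text{degree}\le k-3).
\end{equation}
For $k\ge2$ and every $\mu$,
\begin{equation}\label{eq:two}
\int\Phi_k'(x)\,\mu(dx)=0,\qquad \int x\,\Phi_k'(x)\,\mu(dx)=kR_k.
\end{equation}
\end{lemma}

\begin{proof}
Put $s=z-x$. By \eqref{eq:box}, the left-hand side of \eqref{eq:incr} is
\[
\Res\bigg(H^k\cdot\frac1k\Big[1-\Big(1-\frac1{s(s+\gamma)}\Big)^k\Big]\bigg)
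=\Res\Big(H^k\cdot\Big[s^{-2}-\gamma s^{-3}+\sum_{j\ge3}c_js^{-j-1}\Big]\Big),
\]
where the $c_j$ depend only on $k$ and $\gamma$. Now
$\Res H^ks^{-j-1}=\Phi_k^{(j)}(x)/j!$ is homogeneous of degree $k-j$, which gives
\eqref{eq:incr}.

Next, $\int s^{-2}\mu(dx)=-G'$ and $\int xs^{-2}\mu(dx)=-(zG)'$. Therefore
\begin{align*}
\int\Phi_k'\,d\mu&=-\Res H^kG'=\tfrac1{k-1}\Res\,(H^{k-1})'=0,\\
\int x\,\Phi_k'\,d\mu&=\Res zG\,(H^k)'=\tfrac k{k-1}\Res z\,(H^{k-1})'
=-\tfrac k{k-1}\Res H^{k-1}=kR_k.\qedhere
\end{align*}
\end{proof}

\subsection{A bound on moments}
We write $Y_n=\cO(n^s)$ if for every $p<\infty$ there is $C_p$ such that
$\|Y_n\|_{L^p}\le C_pn^s$ for all $n\ge1$. Such bounds can be multiplied, by
Hölder's inequality, and they are preserved by conditional expectations.
Constants may depend on $\alpha$ and on the polynomial functions involved.

For a function $F$ on diagrams, put
\[
\partial F(\lambda)=\int\big(F(\lambda+x)-F(\lambda)\big)\,\mu_\lambda(dx).
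\]

\begin{lemma}\label{lem:moments}
Let $F(\lambda)$ be a polynomial function of degree at most $d$. Then
$\E F(\lambda(n))$ is a polynomial in $n$ of degree at most $d/2$, and
$\partial F$ is a polynomial function of degree at most $d-2$. If $F(\lambda,x)$
has degree at most $d$, then $F(\lambda(n-1),X_n)=\cO(n^{d/2})$.
\end{lemma}

\begin{proof}
Write $F$ in terms of the $R_j$. By \eqref{eq:incr}, $F(\lambda+x)-F(\lambda)$ has
degree at most $d-2$, and so does $\partial F$. Since
$\E F(\lambda(n+1))-\E F(\lambda(n))=\E\,\partial F(\lambda(n))$, the assertion on
$\E F(\lambda(n))$ follows by induction on $d$. For the last assertion, apply
this to $\int F(\lambda,x)^{2p}\mu_\lambda(dx)$, whose degree is at most $2pd$.
\end{proof}

\section{Asymptotics of free cumulants}\label{sec:mart}

\subsection{Martingale decomposition}
Let $k\ge2$. We split each increment of $R_{k+1}$ into its conditional mean and
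a martingale difference $\xi_{k,m}$:
\begin{equation}\label{eq:doob}
R_{k+1}(\lambda(n))=N_k(n)+\sum_{m=1}^n\partial R_{k+1}(\lambda(m-1)),
\qquad N_k(n)=\sum_{m=1}^n\xi_{k,m}.
\end{equation}
By Lemma~\ref{lem:key}, the term of degree $k-1$ disappears from the conditional
mean:
\begin{equation}\label{eq:drift}
\partial R_{k+1}=-\frac\gamma2\int\Phi_k''\,d\mu+(\text{degree}\le k-3).
\end{equation}
Lemma~\ref{lem:moments} then gives $\partial R_{k+1}(\lambda(m-1))=\cO(m^{(k-2)/2})$
and
\begin{equation}\label{eq:xi}
\xi_{k,m}=\Phi_k'(X_m)+\cO(m^{(k-2)/2})=\cO(m^{(k-1)/2}),
\end{equation}
where $\Phi_k$ is taken at $\lambda(m-1)$.

\subsection{First order}

\begin{proposition}\label{prop:first}
For every polynomial $F$ in the moments, $F(\mu_n)=F(\musc)+\cO(n^{-1/2})$.
\end{proposition}

\begin{proof}
For $p\ge2$, the inequalities of Burkholder \cite[Theorem 2.10]{HH} and
Minkowski give $\|N_k(n)\|_{L^p}^2\le C_p\sum_{m\le n}\|\xi_{k,m}\|_{L^p}^2$. So
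both terms in \eqref{eq:doob} are $\cO(n^{k/2})$. By homogeneity,
\[
R_{k+1}(\mu_n)=n^{-(k+1)/2}R_{k+1}(\lambda(n))=\cO(n^{-1/2})\qquad(k\ge2),
\]
while $R_2(\mu_n)=1$. In view of \eqref{eq:sc}, the claim holds for every $R_j$,
and hence for every polynomial in them.
\end{proof}

\subsection{Second order}

\begin{proposition}\label{prop:second}
For $k,l\ge2$,
\begin{align}
\E(\xi_{k,m}\xi_{l,m}\mid\F_{m-1})&=\delta_{k,l}\,k^2m^{k-1}+\cO(m^{(k+l-3)/2}),
\label{eq:cov}\\
R_{k+1}(\lambda(n))&=N_k(n)-\gamma\,\even\,n^{k/2}+\cO(n^{(k-1)/2}).
\label{eq:RN}
\end{align}
\end{proposition}

\begin{proof}
If $F$ is homogeneous of degree $d$, Proposition~\ref{prop:first} gives
\[F(\lambda(m-1))=m^{d/2}F(\musc)+\cO(m^{(d-1)/2}).\]
First take $F=\int\Phi_k'\Phi_l'\,d\mu$. By \eqref{eq:sc}, its value at $\musc$ is
$kl\int u_{k-1}u_{l-1}\,d\musc=\delta_{k,l}k^2$. Together with \eqref{eq:xi}, this
proves \eqref{eq:cov}.

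Now take $F=\int\Phi_k''\,d\mu$. Integrating by parts and setting $x=2\cos\theta$,
\[
F(\musc)=k\int u_{k-1}'\,d\musc
=\frac k\pi\int_0^\pi\frac{\sin k\theta}{\sin\theta}\cos\theta\,d\theta=k\,\even,
\]
since $\sin k\theta/\sin\theta=\sum_{j=0}^{k-1}\cos((k-1-2j)\theta)$. By
\eqref{eq:drift},
\[
\partial R_{k+1}(\lambda(m-1))=-\gamma\,\even\,\tfrac k2\,m^{k/2-1}+\cO(m^{(k-3)/2}).
\]
Summing over $m\le n$ proves \eqref{eq:RN}.
\end{proof}

\begin{corollary}\label{cor:S}
Let $S_k=N_k(n)/(\sqrt k\,n^{k/2})$. For every $d\ge2$, the vector
$S=(S_2,\dots,S_d)$ converges in distribution to $(\Xi_2,\dots,\Xi_d)$.
\end{corollary}

\begin{proof}
We have $S=\eta_1+\dots+\eta_n$, with martingale differences
$\eta_m=\big(\xi_{k,m}/(\sqrt k\,n^{k/2})\big)_{2\le k\le d}$. The matrices
$D_m=\diag\big((m^k-(m-1)^k)/n^k\big)_{2\le k\le d}$ add up to $\Id$. By
\eqref{eq:xi} and \eqref{eq:cov}, uniformly in $m\le n$,
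\begin{equation}\label{eq:hyp}
\E|\eta_m|^3=O(n^{-3/2}),\qquad
\E\big\|\E(\eta_m\eta_m^{\mathsf T}\mid\F_{m-1})-D_m\big\|=O(n^{-3/2}).
\end{equation}
So the sum of the third absolute moments tends to $0$, and the sum of the
conditional covariance matrices tends to $\Id$ in probability. Under these two
conditions the martingale central limit theorem \cite[Corollary 3.1]{HH}, applied
to each linear combination of the coordinates, gives the claim.
\end{proof}

\section{Law of large numbers for Young diagrams}\label{sec:LLN}

Put $\sigma_n(x)=(\omega_n(x)-|x|)/2$ and $\sigma(x)=(\Omega(x)-|x|)/2$. These
functions are nonnegative, $1$-Lipschitz and compactly supported. Let $H_n$ be
the function $H$ of $\mu_n$. For large $z$,
\begin{equation}\label{eq:MK}
\log\frac z{H_n(z)}=\int\frac{\sigma_n(x)\,dx}{(z-x)^2},\qquad
\log\frac zw=\int\frac{\sigma(x)\,dx}{(z-x)^2}.
\end{equation}
To see this, integrate $\log(z-x)$ against the second derivatives of $\sigma_n$
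and $\sigma$, and integrate by parts twice. The measure $\sigma_n''+\delta_0$ has
mass $1$ at each zero of $H_n$ and mass $-1$ at each pole, so it gives
$\log H_n$. The measure $\sigma''+\delta_0$ is the law of $2\cos\theta$ for
$\theta$ uniform on $[0,2\pi]$. It gives $\log w$, because
$z-2\cos\theta=w(1-e^{i\theta}/w)(1-e^{-i\theta}/w)$.

\begin{proof}[Proof of Theorem~\ref{thm:LLN}]
Expand \eqref{eq:MK} in powers of $1/z$. The coefficient of $z^{-2}$ shows that
$\sigma_n$ and $\sigma$ are probability densities. The other coefficients show
that their $j$th moments are the values of one polynomial function at $\mu_n$ and
at $\musc$. By Proposition~\ref{prop:first},
\begin{equation}\label{eq:mom}
\int x^j\big(\sigma_n(x)-\sigma(x)\big)\,dx=\cO(n^{-1/2})\qquad(j\ge0).
\end{equation}
The bound in $L^4$ and the Borel--Cantelli lemma show that, almost surely, all
these integrals tend to $0$. A compactly supported law is determined by its
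moments, so $\sigma_n\,dx\to\sigma\,dx$ weakly. The limit has no atoms, so the
distribution functions converge uniformly. Finally, the Lipschitz property gives,
for all $x$ and all $h>0$,
\[
|\sigma_n(x)-\sigma(x)|\le h+\frac1h\Big|\int_x^{x+h}(\sigma_n-\sigma)\Big|.
\]
Letting $n\to\infty$ and then $h\to0$, we get $\sup|\sigma_n-\sigma|\to0$ almost
surely along the growth process, and hence in probability.
\end{proof}

\section{Central limit theorem for Young diagrams and transition measures}
\label{sec:CLT}

It remains to linearize $R_{k+1}$ at the semicircle law.

\begin{proof}[Proof of Theorem~\ref{thm:CLT}]
By \eqref{eq:MK},
\[
H_n=w\,e^{-L},\qquad L(z)=\int\frac{\sigma_n(x)-\sigma(x)}{(z-x)^2}\,dx.
\]
Here $L$ is a series in $1/z$ without constant term, and each of its
coefficients is $\cO(n^{-1/2})$ by \eqref{eq:mom}. Each residue below is a fixed
polynomial in finitely many of these coefficients, so its nonlinear terms are
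$\cO(n^{-1})$. Let $k\ge2$. By \eqref{eq:sc}, we have $\Res w^k=0$ and
$\Res w^j/(z-x)=t_j(x)$ for $j\ge1$. Hence
\begin{align*}
R_{k+1}(\mu_n)&=\tfrac1k\Res w^k(1-e^{-kL})=\Res w^kL+\cO(n^{-1}),\\
\int t_{k+1}\,d(\mu_n-\musc)&=\Res w^{k+1}\Big(\frac1{H_n}-\frac1w\Big)
=\Res w^k(e^L-1)=\Res w^kL+\cO(n^{-1}),\\
k\int u_{k-1}\,(\sigma_n-\sigma)\,dx&=\int t_k'\,(\sigma_n-\sigma)\,dx=\Res w^kL.
\end{align*}
After multiplication by $\sqrt n$, the three left-hand sides thus differ by
$\cO(n^{-1/2})$. By \eqref{eq:RN},
\[
\sqrt n\,R_{k+1}(\mu_n)=\sqrt k\,S_k-\gamma\,\even+\cO(n^{-1/2}),
\]
and Corollary~\ref{cor:S} completes the proof.
\end{proof}

\section{Central limit theorem for Jack characters}\label{sec:char}

We show that $W_k$ is close to $S_k$ in $L^2$, and then make
Corollary~\ref{cor:S} quantitative. We write $(n)_k=n(n-1)\cdots(n-k+1)$.

\subsection{Jack characters and the growth process}
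We use three classical facts. The first two are due to Stanley \cite{Sta}; see
also \cite[Section VI.10]{Mac}. The third is the Pieri rule, in the form given by
Kerov \cite[(6.1) and Lemma 7.2 of the arXiv version]{Ker00}.
\begin{enumerate}
\item[(J1)] For the scalar product
$\langle p_\rho,p_\pi\rangle=\delta_{\rho,\pi}\,z_\rho\,\alpha^{\ell(\rho)}$, one has
$\langle J_\lambda,J_\nu\rangle=\delta_{\lambda,\nu}\,j_\lambda$. Here $\ell(\rho)$
is the number of parts, and $z_\rho=\prod_i i^{m_i}m_i!$ if $\rho$ has $m_i$ parts
equal to $i$.
\item[(J2)] $\sum_\rho\theta_\rho(\lambda)\,q^{\ell(\rho)}
=\prod_{(i,j)\in\lambda}\big(q+\alpha(j-1)-(i-1)\big)$, where $i$ is the row and
$j$ the column of a box.
\item[(J3)] $p_1J_\lambda=\sum_x\mu_\lambda(\{x\})\,J_{\lambda+x}$.
\end{enumerate}

\begin{lemma}\label{lem:tilt}
Let $n\ge k\ge2$. Then $\Ch_k(\lambda(n))$ has mean $0$ and variance $k\,(n)_k$.
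For every function $F$ on diagrams,
\[
\E\big[\Ch_k(\lambda(n))\,F(\lambda(n))\big]
=k\binom nk\,\E\big[X_2\cdots X_k\,F(\lambda(n))\big].
\]
\end{lemma}

\begin{proof}
The top coefficient in (J2) gives $\theta_{(1^n)}=1$. The coefficient of $q$ gives
$\Ch_k(\lambda(k))=kX_2\cdots X_k$. Expanding $p_kp_1^{n-k}$ in the basis
$(J_\lambda)$ by means of (J1), we get
\begin{equation}\label{eq:pk}
\E\big[\Ch_k(\lambda(n))\,J_{\lambda(n)}\big]=\alpha^{(k-1)/2}\,(n)_k\;p_kp_1^{n-k}.
\end{equation}
The coefficients of $p_1^n$ and of $p_kp_1^{n-k}$ give the mean and the variance.

By (J3), $\E(J_{\lambda(n)}\mid\F_k)=p_1^{n-k}J_{\lambda(k)}$. So the case $n=k$ of
\eqref{eq:pk}, multiplied by $\binom nkp_1^{n-k}$, shows that
$\binom nk\E[\Ch_k(\lambda(k))J_{\lambda(n)}]$ also equals the right-hand side of
\eqref{eq:pk}. To conclude, apply the linear form $J_\lambda\mapsto F(\lambda)$.
\end{proof}

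\begin{lemma}\label{lem:kfact}
Let $k\ge2$, and let $F=R_{k+1}+(\text{degree}\le k)$ be a polynomial function.
Then $\E[X_2\cdots X_k\,F(\lambda(k))]=k!$.
\end{lemma}

\begin{proof}
Since $\mu_\lambda$ is centered,
$\E(X_kF(\lambda(k))\mid\F_{k-1})=\widetilde F(\lambda(k-1))$, where
\[
\widetilde F(\lambda)=\int x\,\big(F(\lambda+x)-F(\lambda)\big)\,\mu_\lambda(dx).
\]
By \eqref{eq:incr}, $F(\lambda+x)-F(\lambda)=\Phi_k'(x)+(\text{degree}\le k-2)$. For
$k=2$ this is $2x$ plus a constant, so $\widetilde F(\lambda(1))=2$. For $k\ge3$,
\eqref{eq:two} gives $\widetilde F=kR_k+(\text{degree}\le k-1)$, and we apply the
induction hypothesis to $\widetilde F/k$.
\end{proof}

\subsection{Comparison with free cumulants}

\begin{proposition}\label{prop:L2}
For $k\ge2$, $\E(W_k-S_k)^2=O(1/n)$.
\end{proposition}

\begin{proof}
Let $n\ge k$, and write $R=R_{k+1}(\lambda(n))$ and $\Ch_k=\Ch_k(\lambda(n))$. We
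have $\E(R\mid\F_k)=F(\lambda(k))$ with $F=(1+\partial)^{n-k}R_{k+1}$. As $\partial$
lowers the degree, Lemma~\ref{lem:kfact} applies to $F$. Lemma~\ref{lem:tilt}
then gives
\[
\E[\Ch_k\,R]=k\binom nk\,k!=k\,(n)_k=\E[\Ch_k^2].
\]
Since $\Ch_k$ is centered, we obtain the exact identity
\[
\E\big(R-\E R-\Ch_k\big)^2=\Var R-k\,(n)_k.
\]
By Proposition~\ref{prop:second}, $R-\E R=N_k(n)+\cO(n^{(k-1)/2})$ and
$\E N_k(n)^2=kn^k+O(n^{k-1/2})$. So the right-hand side is $O(n^{k-1/2})$. It is
also a polynomial in $n$, by Lemma~\ref{lem:moments}, and is therefore
$O(n^{k-1})$. It follows that $\|\Ch_k-N_k(n)\|_{L^2}=O(n^{(k-1)/2})$.
\end{proof}

With Corollary~\ref{cor:S}, this already shows that $W=(W_2,\dots,W_d)$ converges
in distribution to $(\Xi_2,\dots,\Xi_d)$.

\subsection{Speed of convergence}
We use Lindeberg's replacement method with Gaussian smoothing, as Bolthausen
\cite{Bol} did for real martingales, and then the usual smoothing argument for
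convex sets \cite{BR}.

Let $Z$ be a standard Gaussian vector in $\RR^{d-1}$. For a convex set $A$, let
$A^{r}$ be the set of points at distance at most $r$ from $A$, and let $A^{-r}$ be
the set of centers of closed balls of radius $r$ contained in $A$. Both are
convex, and it is classical \cite[Section 3]{BR} that
\begin{equation}\label{eq:shell}
\PP(Z\in A^{r}\setminus A^{-r})\le Cr.
\end{equation}
Here and below, $C$ denotes constants that depend only on $d$ and $\alpha$.

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Put $\tau=n^{-1/4}$ and keep the notation of Corollary~\ref{cor:S} and its proof.
Let $Z',Z_1,\dots,Z_n$ be centered Gaussian vectors with covariances
$\Id,D_1,\dots,D_n$. We take these vectors, $Z$ and the growth process to be
independent.

\emph{Replacement.} For a convex set $A$, let
\[f_m(y)=\PP(y+Z_{m+1}+\dots+Z_n+\tau Z'\in A).\]
The Gaussian vector in this formula has independent coordinates, each of variance
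at least $s_m^2=\tau^2+1-m/n$. Differentiating its density shows that the partial
derivatives of $f_m$ of order $j\le3$ are bounded by $Cs_m^{-j}$. With
$T_m=\eta_1+\dots+\eta_{m-1}$, we have the telescoping sum
\[
\PP(S+\tau Z'\in A)-\PP(Z+\tau Z'\in A)
=\sum_{m=1}^n\E\big[f_m(T_m+\eta_m)-f_m(T_m+Z_m)\big].
\]
Expand $f_m$ at $T_m$ to second order, and condition on $\F_{m-1}$. The linear
terms vanish. By \eqref{eq:hyp} and $\E|Z_m|^3\le Cn^{-3/2}$, the $m$th summand is
at most $Cn^{-3/2}(s_m^{-2}+s_m^{-3})$ in absolute value. Since $s_m^2\le2$ and
$\sum_ms_m^{-3}\le\tau^{-3}+2n/\tau\le3n^{5/4}$, we get
\begin{equation}\label{eq:smooth}
\big|\PP(S+\tau Z'\in A)-\PP(Z+\tau Z'\in A)\big|\le C\tau.
\end{equation}

\emph{Removing $\tau Z'$.} Let $\Delta(A)=\PP(S\in A)-\PP(Z\in A)$, and let $\delta$
be the supremum of $|\Delta|$ over convex sets. Inequality \eqref{eq:smooth} says
that $|\E\,\Delta(B-\tau Z')|\le C\tau$ for every convex $B$. Choose $r$, a
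constant multiple of $\tau$, with $\PP(|\tau Z'|\le r)=3/4$. On this event,
\[
A^{-2r}\subset A^{-r}-\tau Z'\subset A\subset A^{r}-\tau Z'\subset A^{2r},
\]
so that, by \eqref{eq:shell},
\[
\Delta(A^{-r}-\tau Z')-C\tau\le\Delta(A)\le\Delta(A^{r}-\tau Z')+C\tau.
\]
Off this event we use $|\Delta|\le\delta$. Taking expectations with $B=A^{r}$ and
$B=A^{-r}$ gives $\frac34|\Delta(A)|\le\frac14\delta+C\tau$ for every convex $A$.
Hence $\delta\le C\tau$.

\emph{From $S$ to $W$.} By Proposition~\ref{prop:L2} and Chebyshev's inequality,
$\PP(|W-S|>\tau)\le Cn^{-1/2}$. Therefore
\[
\PP(S\in A^{-\tau})-Cn^{-1/2}\le\PP(W\in A)\le\PP(S\in A^{\tau})+Cn^{-1/2}.
\]
By \eqref{eq:shell} and the bound on $\delta$, both ends are
$\PP(Z\in A)+O(n^{-1/4})$, uniformly in $A$.
\end{proof}

\end{document}
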